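# Selection of Hele-Shaw Bubbles without Surface Tension is Decided Far Downstream

Claude

*Autonomous unpublished manuscript*

**Abstract.** The long-time motion of finitely many bubbles in a Hele-Shaw channel is studied at zero surface tension, with no symmetry and no ansatz for the solution. Each bubble carries a conserved analytic function $h$, computed from the initial shapes. It is proved that if $h'$ tends to $\alpha\in(-1,1)$ far downstream at an integrable rate, then every non-singular solution converges to steady convex bubbles with velocity $U=2/(1+\alpha)$. This establishes selection of $U=2$, in any connectivity, for a dense class of initial shapes that contains the known logarithmic solutions with $\alpha=0$. Non-singular solutions are constructed near every steady assembly and also far from steady states. In particular, every centered ellipse with semi-axes $a$ along the channel and $b$ across it evolves smoothly forever and tends to the Taylor-Saffman bubble with $U=1+a/b$. Any two Taylor-Saffman bubbles of equal area are joined by a non-singular trajectory, so the condition on $h$ cannot be dropped.

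*Introduction.* Without surface tension, a bubble in a Hele-Shaw channel can translate steadily at any velocity $U$ exceeding that of the distant fluid, which we take to be 1 [1]. Small surface tension singles out $U=2$ [2]. We ask whether the time-dependent problem makes this choice by itself, and for which initial shapes.

*Background.* Selection by the zero surface tension dynamics was proposed for fingers in [3], and disputed in [4]. Vasconcelos and Mineev-Weinstein [5] carried the proposal over to one bubble. They found exact logarithmic solutions that tend to $U=2$, concluded that this bubble is the only attractor of the non-singular dynamics, and conjectured the same for any connectivity. An unbounded cell was treated in [6]. Logarithmic solutions for several bubbles were given in [7], building on the steady assemblies of [8]. In [7] and [9] the limiting velocity was traced to the behavior of the Schwarz function at infinity, an observation that we take as our starting point.

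The channel results have three limitations. They concern special families of solutions. The limit is inferred by balancing divergent terms while the other terms are assumed to stay finite. Finally, the absence of singularities is assumed or checked numerically. We remove the first two limitations, and we remove the third for the data in Theorem 3 below. Our main tool is the conservation of the interior potential of a bubble, which goes back to Richardson and to Entov and Etingof [10].

*Problem formulation and plan of the paper.* The channel is $\Sigma=\{z=x+iy:\ |y|<\pi/2\}$. A *configuration* $B$ is a union of $M$ Jordan domains $B_j$ whose closures are disjoint and lie in $\Sigma$, and whose boundaries $\Gamma_j$ are of class $C^{1,1/2}$. The velocity potential $\Phi$ is harmonic in the fluid, $\Phi_y=0$ on the walls, and $\Phi-x$ is bounded. On each $\Gamma_j$ it equals a constant, fixed by conservation of the area $A_j=|B_j|$. The interfaces move with normal velocity $V_n=\partial_n\Phi$, where $n$ points into the fluid.

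A solution is *non-singular* if it is a $C^1$ family of configurations for all $t\ge0$. No uniform bound on lengths, curvatures or separations is assumed.

The Cauchy transform of the bubbles and their images in the walls is

$$C_B(z)=\frac1{2\pi}\int_B\Big[\coth\frac{z-w}2+\tanh\frac{z-\bar w}2\Big]d^2w. \tag{1}$$

Since $\partial_{\bar z}C_B=\chi_B$ in $\Sigma$, the initial configuration defines an analytic function in each bubble:

$$h_j(z)=C_{B(0)}(z)-\bar z,\qquad z\in B_j(0).$$

Put $\Sigma_X=\Sigma\cap\{x>X\}$. A *downstream branch* of $h_j$ is an analytic continuation along a path in $\Sigma$ that ends in $\Sigma_X$. We use two conditions on the initial data.

**(A)** For some $X$ and some $k<1$, every downstream branch extends analytically to $\Sigma_X$, with $|h_j'|\le k$.

**(B)** For some $X$, every downstream branch extends analytically to $\Sigma_X$, with $|h_j'-\alpha_j|\le\epsilon(x)$. Here $\alpha_j\in(-1,1)$, and $\epsilon$ is decreasing and integrable.

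Condition (B) implies (A), with a larger $X$. Both allow arbitrary singularities in $x\le X$.

**Theorem 1 (velocity).** In a non-singular solution satisfying (A), every bubble eventually enters $\Sigma_X$ and stays there. With $h_j$ continued along the path of the bubble, all points $x+iy\in B_j(t)$ obey

$$x+\operatorname{Re}h_j(x)=2t+O(1). \tag{2}$$

Hence $x/t\to2$ if and only if $\operatorname{Re}h_j(x)=o(x)$ as $x\to+\infty$.

**Theorem 2 (shape).**

(i) For any $\alpha\in(-1,1)$, distinct "centers" $c_j\in\Sigma$ and areas $A_j>0$, exactly one configuration with these areas satisfies

$$C_B(z)=\bar z-\bar c_j+\alpha(z-c_j)\quad\text{in }B_j. \tag{3}$$

Its bubbles are convex, with analytic boundaries, and it translates with velocity $U=2/(1+\alpha)$. Every steady assembly is of this form.

(ii) In a non-singular solution satisfying (B), the bubbles sharing an exponent $\alpha$ converge in the frame moving with velocity $U=2/(1+\alpha)$. If the centers given by (11) below are distinct and lie in $\Sigma$, the limit is the assembly (3), and the interfaces converge with all derivatives. Otherwise there is convergence in the Hausdorff metric: bubbles with a common center coalesce into one convex body, and a body whose center lies on a wall attaches to that wall.

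**Theorem 3 (non-singular solutions).**

(i) Perturb the functions $h_j$ of a steady assembly by analytic functions $\eta_j$ that are uniformly small on a half-strip surrounding the path of the $j$th bubble. The resulting solution is non-singular and stays close to the assembly. It converges to the assembly if $\eta_j\to0$ downstream.

(ii) The solution starting from any ellipse $x^2/a^2+y^2/b^2<1$ with $b<\pi/2$ is non-singular. It converges to the Taylor-Saffman bubble with $U=1+a/b$.

(iii) For any area and any $U_-,U_+>1$, there is a solution, non-singular for all real $t$, that tends to the Taylor-Saffman bubbles with velocities $U_\pm$ as $t\to\pm\infty$.

We first reduce the motion to a static equation and obtain the velocity from it. We then analyze that equation and identify the attractor. Non-singular solutions are constructed last.

*The equation of motion.* The Neumann function of the channel is

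$$G(z,w)=\frac1{2\pi}\log\Big|\sinh\frac{z-w}2\,\cosh\frac{z-\bar w}2\Big|.$$

The potential $\Pi_B=\int_BG\,d^2w$ is even about each wall, and $C_B=4\partial_z\Pi_B$. Thus $C_B$ is real on the walls and has period $2\pi i$. At a distance $d\ge1$ to the right or left of $B$,

$$C_B=\pm|B|/\pi+O(e^{-d}),\qquad C_B'=O(e^{-d}). \tag{4}$$

The kernel in (1) is $O(1+|z-w|^{-1})$. For configurations of bounded area, the functions $C_B$ are therefore equicontinuous and satisfy $|C_B|\le R$, where $R$ depends only on the area bound.

For any motion that preserves the areas, $\partial_t\Pi_B=\int_\Gamma GV_n\,ds$ is bounded, and its normal derivative jumps by $V_n$ across $\Gamma=\bigcup\Gamma_j$. Extend $\Phi$ by constants into the bubbles. In a Hele-Shaw flow, $\Phi-x-\partial_t\Pi_B$ is then a bounded harmonic function in $\Sigma$ with zero Neumann data, so it is constant in space. It follows that $\partial_tC_B=-2$ in the bubbles. Conversely, if $\partial_tC_B=-2$ in the bubbles, then $\Phi=x+\partial_t\Pi_B$ satisfies all the conditions of the problem.

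The motion is thus equivalent to

$$C_{B(t)}(z)=\bar z+h_j(z)-2t\quad\text{in }B_j(t),\qquad |B_j(t)|=A_j, \tag{5}$$

where $h_j$ is continued analytically along the path of the bubble. Where $h_j$ continues into the fluid, $S=C_B-h_j+2t$ is the Schwarz function of $\Gamma_j$; that is, $S=\bar z$ on $\Gamma_j$.

For the finite-parametric solutions of [5,7,9], $S'$ is a single meromorphic function in the fluid, with finitely many poles, and $S'=-\alpha+O(e^{-x})$ as $x\to+\infty$. Since $h_j'=C_B'-S'$, these solutions satisfy (B) with $\epsilon=O(e^{-x})$.

*The velocity.* Assume (A). For a downstream branch put $F(x)=x+\operatorname{Re}h_j(x)$, so that $1-k\le F'<2$. By (5), a point $x+iy\in B_j(t)\cap\Sigma_X$ carrying this branch satisfies

$$|F(x)-2t|\le R+\pi/2. \tag{6}$$

Let $L=(2R+\pi)/(1-k)$. If a second point carries the same branch at the same or a later time, its abscissa is at least $x-L$.

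Suppose that $B_j$ at some time has a point with $x>X+2L$. The component of $B_j\cap\Sigma_X$ containing that point lies in $x>X+L$, so it is the whole bubble. The bubble keeps its branch as long as it stays in $\Sigma_X$, and it therefore stays in $x>X+L$ forever. Then (6) gives (2), together with $x\ge t-O(1)$ and $x=O(t)$. We call such a bubble *escaping*. Every other bubble is *trapped* in $x\le X+2L$ for all time.

We exclude trapped bubbles by an energy estimate of Saint-Venant type. Let $m_-$ and $m_+$ be the integrals of $x$ over the trapped and the escaping bubbles, and let $A_-$ be the trapped area. Put

$$\phi=\Phi-x,\qquad E(s)=\int_{\Sigma\cap\{x<s\}}|\nabla\phi|^2 .$$

For large $t$ no bubble meets the gap $s_0\le x\le s_0+t/2$, where $s_0=X+2L+1$. On each interface $\phi=\text{const}-x$ and $\int V_n\,ds=0$. Green's formula therefore gives

$$E(\infty)=\dot m_-+\dot m_+,\qquad E(s)-\dot m_-=\int_{x=s}\phi\,\phi_x\,dy \tag{7}$$

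for $s$ in the gap.

On the segment $x=s$ we have $\int\phi_x\,dy=0$, so we may subtract from $\phi$ its mean. By Wirtinger's inequality, the last integral in (7) is at most $\|\phi_y\|\,\|\phi_x\|\le E'(s)/2$. Hence $e^{-2s}(E(s)-\dot m_-)$ is nondecreasing across the gap. Also $E(s_0)\ge A_-$, because $|\nabla\phi|=1$ in the bubbles. Thus

$$A_--\dot m_-\le e^{-t}\big(E(\infty)-\dot m_-\big)=e^{-t}\dot m_+ .$$

Since $m_+=O(t)$, integration by parts yields $m_-\ge A_-t-O(1)$. But $m_-\le A_-(X+2L)$, so $A_-=0$. This proves Theorem 1.

*The static problem.* At each instant, (5) has the form

$$C_B=\bar z+H_j\quad\text{in }B_j,\qquad |B_j|=A_j. \tag{8}$$

Suppose that $H_j$ is analytic near $\overline{B_j}$. Let $f$ map $|\zeta|>1$ conformally onto the exterior of $B_j$, with $f(\infty)=\infty$ and $f'(\infty)>0$. If $S=C_B-H_j$ is analytic on $f(1<|\zeta|<r)$, then the reflection

$$f(\zeta)=\overline{S\big(f(1/\bar\zeta)\big)} \tag{9}$$

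continues $f$ to $|\zeta|>1/r$. In particular, $\Gamma_j$ is analytic.

**Lemma 1.** Let $B$ solve (8), with $H_j$ bounded and analytic in a neighborhood $N_j$ of $\overline{B_j}$. For all nearby data, measured in the supremum norm on $N_j$, problem (8) has a unique solution near $B$ in $C^{1,1/2}$. This solution depends smoothly on the data.

*Proof.* Describe nearby configurations by their normal displacement $\varrho\in C^{1,1/2}(\Gamma)$, and fix points $z_j\in B_j$. The function $e_j=C_B-\bar z-H_j$ is analytic in the displaced bubble. It vanishes exactly when its real part vanishes on the boundary and $\operatorname{Im}e_j(z_j)=0$. So we apply the implicit function theorem to

$$\varrho\longmapsto\big(\operatorname{Re}e_j|_{\Gamma_j},\ \operatorname{Im}e_j(z_j),\ |B_j|\big)_{j=1}^M .$$

By the Cauchy-Pompeiu formula, $e_j$ is a Cauchy integral over the displaced $\Gamma_j$ plus terms with smooth kernels. The boundary value of a Cauchy integral, in $C^{1,1/2}$, depends analytically on its density and on its regular simple contour, both in $C^{1,1/2}$ [11]. The map is therefore smooth.

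At $\varrho=0$ we have $e_j\equiv0$, so moving the point of evaluation contributes nothing to the derivative. The derivative is obtained by replacing $e_j$ with $4\partial_z\psi$, where $\psi=\int_\Gamma G\varrho\,ds$, and $|B_j|$ with $a_j=\int_{\Gamma_j}\varrho\,ds$.

To invert it, note that the first two entries determine $\psi\in C^{2,1/2}(\overline{B_j})$ up to a constant in each bubble. Outside the bubbles, $\psi$ must be harmonic, with these boundary values, fluxes $a_j$, zero Neumann data on the walls, and $\psi-|x|\sum a_j/2\pi$ bounded. After point sources of strength $a_j$ at $z_j$ are subtracted, the Dirichlet principle gives a solution, unique up to one overall constant. By Schauder estimates it is $C^{2,1/2}$ up to $\Gamma$. The jump of its normal derivative is the unique preimage $\varrho\in C^{1,1/2}$. ∎

The next lemma makes no assumption on the regularity of the limit. Its key step is that a bound on $H_j'-\alpha$ forces a certain potential to be nearly convex, however irregular the bubbles are.

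**Lemma 2.** Let $B^n$ be solutions of (8) contained in $|x|<\ell$, with $A_j^n\to A_j>0$. Suppose that the $H_j^n$ are analytic in $\Sigma\cap\{|x|<\ell+1\}$ and converge there uniformly, with their first derivatives, to $\alpha(z-c_j)-\bar c_j$. Here $\alpha\in(-1,1)$ and $c_j\in\mathbb C$. Then:

(a) For each point $c$ among the $c_j$, the union of the $\overline{B_j^n}$ with $c_j=c$ converges in the Hausdorff metric to a convex body $K_c$ of area $\sum_{c_j=c}A_j$. These bodies are disjoint and satisfy (3). Moreover $c\in\overline\Sigma$, and $K_c$ meets a wall exactly when $c$ lies on it.

(b) The bodies depend only on $\alpha$, $c_j$ and $A_j$.

(c) If the $c_j$ are distinct and lie in $\Sigma$, the interfaces converge with all derivatives to regular analytic curves.

*Proof.* Let $\epsilon_n=\max_j\sup|(H_j^n)'-\alpha|$, and define on the whole plane

$$v_n=\tfrac14\big[(1+\alpha)x^2+(1-\alpha)y^2\big]-\Pi_{B^n}.$$

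Then $4\partial_zv_n=\bar z+\alpha z-C_{B^n}$. The eigenvalues of the Hessian of $v_n$ are $\frac12(\Delta v_n\pm|4\partial_z^2v_n|)$. In the bubbles and their images they have modulus at most $\epsilon_n/2$. In the fluid they equal $\frac12(1\pm|C_{B^n}'-\alpha|)$.

Differentiating $S=\bar z$ along an interface gives $|S'|=1$. Hence, on the fluid side,

$$|C_{B^n}'-\alpha|\le1+\epsilon_n . \tag{10}$$

Because $\alpha$ is real, (10) also holds on the image interfaces. The function $C'_{B^n}-\alpha$ is periodic, is analytic outside the bubbles and their images, and tends to $-\alpha$ as $x\to\pm\infty$. By the maximum principle, (10) holds throughout the fluid. Since $v_n$ is $C^1$, we conclude that $v_n+\epsilon_n|z|^2/4$ is convex.

Pass to a subsequence along which the $\overline{B_j^n}$ converge in the Hausdorff metric and $\chi_{B_j^n}\rightharpoonup\rho_j$ weakly. Then $v_n\to v$ locally in $C^1$, where $v$ is convex and $\Delta v=1-\sum\rho_j$ in $\Sigma$. Let $K_c$ be the limit of the union in (a), and put

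$$Z_c=\{z\in\overline\Sigma:\ 4\partial_zv=\bar c+\alpha c\}.$$

By (8), $K_c\subset Z_c$. The sets $Z_c$ are disjoint, and they are closed and convex because $v$ is convex. They have interior points, since $K_c$ has positive area.

In the interior of $Z_c$ we have $\Delta v=0$, so $\sum\rho_j=1$ there. Only the $\rho_j$ with $c_j=c$ contribute, and these are supported in $K_c$. Thus $K_c=Z_c$, and $\sum_{c_j=c}\rho_j=\chi_{K_c}$. This gives the areas and (3).

The derivative $v_y$ is nondecreasing in $y$. It equals $\pm(1-\alpha)\pi/4$ on the walls and $(1-\alpha)\operatorname{Im}c/2$ on $K_c$. Hence $c\in\overline\Sigma$, and $K_c$ can meet a wall only if $c$ is on it. If $c$ is on a wall, then $\nabla v$ takes the same value on $K_c$ and on its mirror image, and convexity makes $K_c$ reach the wall.

For uniqueness we use the standard energy argument for obstacle problems. Let $(v,K)$ and $(\tilde v,\tilde K)$ be two limits with the same data, where $K=\bigcup K_c$. The function $\psi=v-\tilde v=\Pi_{\tilde K}-\Pi_K$ is bounded and has zero Neumann data. On $K_c$, $v$ coincides with an affine function that supports it everywhere. The same holds for $\tilde v$ on $\tilde K_c$, with the same slope. If $d_c$ is the constant difference of these two affine functions, then $\psi\le d_c$ on $K_c$ and $\psi\ge d_c$ on $\tilde K_c$. Therefore

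$$\int_\Sigma|\nabla\psi|^2=\int_\Sigma\psi\,(\chi_K-\chi_{\tilde K})\le\sum_cd_c\big(|K_c|-|\tilde K_c|\big)=0 .$$

So $\psi$ is constant and $K_c=\tilde K_c$. This proves (b), and it shows that the whole sequence converges in (a).

In case (c), Carathéodory's kernel theorem [12] shows that the exterior maps $f_n$ of $B_j^n$ converge in $|\zeta|>1$ to the exterior map $f$ of $K_{c_j}$. For a fixed $r$ near 1 and large $n$, the set $f_n(1<|\zeta|<r)$ stays near $K_{c_j}$, away from the walls and the other bubbles. By (9), the $f_n$ extend to $|\zeta|>1/r$ with locally uniform bounds, so they converge there by Vitali's theorem. A zero of $f'$ on the unit circle would produce an exterior angle of at least $2\pi$, which a convex body cannot have. ∎

*The steady assemblies.* If $B$ solves (3), then $B+Ut$ solves (5) with $U=2/(1+\alpha)$. Conversely, suppose that $B+Ut$ is a solution. The first identity in (7) gives $U|B|=E(\infty)>|B|$, so $U>1$. Equation (5) gives $h_j(z)=h_j(z-Ut)+(2-U)t$, so $h_j'=2/U-1$. Thus (3) holds for some points $c_j$. Lemma 2, applied to constant sequences, shows that these points are distinct and lie in $\Sigma$. It also gives convexity and uniqueness.

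For existence, note that the set of admissible parameters $(\alpha,c_j,A_j)$ is connected. The subset for which (3) is solvable is open by Lemma 1. It is closed by Lemma 2, since $|C_B|\le R$ confines the bubbles to $(1+\alpha)|x-\operatorname{Re}c_j|\le R$.

This subset is also nonempty. Place $M$ copies of a Taylor-Saffman bubble [1] at mutual distances at least $d$. By (4), near each copy the others add two terms to $C_B$. One is a real constant, which only shifts $c_j$. The other is $O(e^{-d})$, and so is its derivative with respect to their shapes. For large $d$, Lemma 1 and the contraction principle give a solution. This proves Theorem 2(i).

*The attractor.* Assume (B). By Theorem 1, each bubble eventually carries one branch in $\Sigma_X$, and this branch has the form

$$h_j(z)=\alpha_jz+\gamma_j+O(\delta(x)),\qquad \delta(x)=\epsilon(x)+\int_x^\infty\epsilon(s)\,ds,$$

with a constant $\gamma_j$. By (2), the bubble stays within a bounded distance of $x=2t/(1+\alpha_j)$.

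Fix the group of bubbles with exponent $\alpha$, and put $U=2/(1+\alpha)$. Any other groups recede from it linearly in time. By (4), they contribute $(A_{\rm slow}-A_{\rm fast})/\pi+O(e^{-\kappa t})$ to $C_B$. Here $A_{\rm slow}$ and $A_{\rm fast}$ are the total areas of the slower and faster bubbles, and $\kappa$ is the smallest difference of velocities.

Now replace $z$ by $z+Ut$ in (5). The terms linear in $t$ cancel, because $(1+\alpha)U=2$. The group then solves (8) in a fixed region $|x|<\ell$, and its data converge as required in Lemma 2. The centers are given by

$$\bar c_j+\alpha c_j=-\gamma_j+(A_{\rm slow}-A_{\rm fast})/\pi . \tag{11}$$

Lemma 2, applied along arbitrary sequences $t_n\to\infty$, proves Theorem 2(ii).

When the centers are distinct and in $\Sigma$, the solution eventually enters the neighborhood in Lemma 1. Its $C^{1,1/2}$ distance from the limit is then

$$O\big(\delta(Ut-\ell-1)+e^{-\kappa t}\big), \tag{12}$$

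where the last term is absent if there is only one group. For the logarithmic solutions of [5,7,9] this rate is $O(e^{-Ut})$.

The data satisfying (B) with any prescribed exponents, and in particular with all $\alpha_j=0$, are dense among smooth configurations. Indeed, first approximate the interfaces by analytic curves, so that $h_j$ continues across $\Gamma_j$. Since $e^{-z}$ is univalent in $\Sigma$, Runge's theorem approximates $h_j-\alpha_jz$ near $\overline{B_j}$ by a polynomial in $e^{-z}$. Lemma 1 then gives a nearby configuration whose conserved functions are exactly the approximating ones.

*Non-singular solutions near an assembly.* Let $H_j$ be the data of a steady assembly, and put $h_j=H_j+\eta_j$ as in Theorem 3(i). In the moving frame, (5) becomes (8) with data

$$H_j(z)+\eta_j(z+Ut).$$

These data depend smoothly on $t$ and stay close to $H_j$. Lemma 1 therefore solves (5) for all $t\ge0$ at once. The distance from the assembly is bounded by a constant times $\max_j\sup_{N_j}|\eta_j(z+Ut)|$, which proves Theorem 3(i).

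Thus the local dynamics is a translation of the functions $\eta_j$, whatever the value of $U$. For example, take $\alpha=0$ and let $\eta_j$ be a small multiple of $e^{iz}$. The bubbles have mean velocity exactly 2, but their shapes oscillate with period $\pi$ and never settle.

*Symmetric case: large data.* Consider one bubble, symmetric about the centerline. Let $h$ be analytic on the closed channel and real on the real axis, and suppose that $h'\to\alpha_\pm\in(-1,1)$ uniformly as $x\to\pm\infty$. Define

$$g(x)=\pi/2-\operatorname{Im}h(x+i\pi/2).$$

**Lemma 3.** Suppose that $g>0$, and that there are no points $x_1<x_2$ with $g'(x_1)>0>g'(x_2)$. Then a symmetric configuration that solves (5) at one instant continues as a solution for all later times.

*Proof.* Lemma 1 gives a unique local solution, which is symmetric by uniqueness. Suppose that its maximal time $T$ is finite. Define real functions $P$ and $Q$ by

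$$P-iQ=\bar z+h(z)-2t-C_B(z).$$

They vanish in the bubble and are harmonic in the fluid. On the upper wall, $Q=g$ and $P_y=g'$. On the centerline, $Q=P_y=0$. Moreover $Q$ is bounded, and $P\to\pm\infty$ as $x\to\pm\infty$, uniformly for $t<T$.

The last property confines the bubble to a bounded set. Since $g>0$ and $C_B$ is equicontinuous, the bubble also stays away from the walls. It therefore lies in a fixed closed rectangle inside $\Sigma$.

The Green function $\log|f^{-1}|$ of the exterior of the bubble is at least that of the exterior of the rectangle. Hence, for a fixed $r>1$, the set $f(1<|\zeta|<r)$ lies in a fixed compact part of $\Sigma$. By (9), along some sequence $t_n\to T$ the maps $f$ converge in $|\zeta|>1/r$ to a map $f_*$. We may assume that $C_B$, and hence $P$ and $Q$, converge too. The curve $x(\theta)+iy(\theta)=f_*(e^{i\theta})$ has signed area $A>0$. Thus $f_*$ is not constant, and it is univalent in $|\zeta|>1$.

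Pull the limiting $P$ and $Q$ back to the simply connected domain

$$\Omega=\{|\zeta|>1,\ \operatorname{Im}\zeta>0,\ f_*(\zeta)\in\Sigma\}.$$

They are harmonic there and keep the boundary conditions above. Near the unit circle, (9) gives $P+iQ=f_*(\zeta)-f_*(1/\bar\zeta)$. So both vanish on the circle, with radial derivatives

$$P_r=2y'(\theta),\qquad Q_r=-2x'(\theta).$$

The maximum principle gives $Q>0$ in $\Omega$, and Hopf's lemma then gives $x'(\theta)<0$ for $0<\theta<\pi$.

For $P$ we use a nodal-domain argument, as in the Radó-Kneser-Choquet theorem. An unbounded component of $\{P>0\}$ reaches the wall arbitrarily far to the right. A bounded component contains a positive maximum of $P$. By reflection, this maximum is not on the centerline. It is therefore on the wall, where Hopf's lemma gives $g'>0$. In the same way, each component of $\{P<0\}$ reaches the wall either arbitrarily far to the left or at a point where $g'<0$.

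By the hypothesis on $g$, any negative component thus has a landing point on the wall to the left of a landing point of any positive component. As we go along the semicircle from the front, $\theta=0$, to the rear, $\theta=\pi$, a negative component can never precede a positive one. Otherwise the paths joining them to their landing points would cross. The same applies to nodal sectors at a single point of the semicircle, ordered by angle.

It follows that $y'$ is first nonnegative and then nonpositive. The function $y$ is analytic, vanishes at $0$ and $\pi$, and is not identically zero. Hence $y>0$ on $(0,\pi)$, and $y'>0$ for small $\theta>0$.

Suppose that $y'(0)=0$. In the variable $\log\zeta$, the function $P$ is odd across the circle and even across the real axis, so it vanishes at $\zeta=1$ to an odd order at least 3. Then $\Omega$ contains at least two nodal sectors at that point. The sector adjoining the circle is positive, and a negative sector precedes it. This is impossible, so $y'(0)>0$. Likewise $y'(\pi)<0$.

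The limit curve is therefore regular and simple. It is a smooth limit of solutions, so it solves (5) at time $T$. Lemma 1 continues the solution past $T$, a contradiction. ∎

Now take the ellipse of Theorem 3(ii), and put $\alpha=(b-a)/(b+a)$. Its planar Cauchy transform $\pi^{-1}\int_B(z-w)^{-1}d^2w$ equals $\bar z+\alpha z$ inside it. Hence $h$ is $\alpha z$ plus the contribution of the images. That contribution is analytic on the closed channel, and by (4) its derivative is $O(x^{-2})$. So (B) holds.

Outside the ellipse at $t=0$ we have $P-iQ=\bar z-S$, where

$$z=\tfrac{a+b}2\big(\zeta-\alpha/\zeta\big),\qquad S=\tfrac{a+b}2\big(1/\zeta-\alpha\zeta\big).$$

This gives

$$Q=a\operatorname{Im}\big(\zeta+1/\zeta\big),\qquad Q_x=\operatorname{Im}S'=\frac{(1-\alpha^2)\operatorname{Im}\zeta^2}{|\zeta^2+\alpha|^2}.$$

Thus $g>0$, and $g'$ has the sign of $x$. By Lemma 3 the solution is non-singular. By Theorem 2 it converges to the centered steady bubble, that is, the Taylor-Saffman bubble, with $U=2/(1+\alpha)=1+a/b$. The rate (12) is $O(1/t)$. In particular, a centered circle of any radius that fits in the channel tends to the bubble with $U=2$.

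For Theorem 3(iii), put $\alpha_\pm=2/U_\pm-1$ and

$$h(z)=\alpha_-z+(\alpha_+-\alpha_-)\log(1+e^z).$$

Then

$$g(x)=\tfrac\pi2(1-\alpha_-)-(\alpha_+-\alpha_-)\arctan e^x$$

is monotone between two positive limits. In the frame moving with velocity $U_-$, the static data are $\alpha_-z+O(e^{U_-t})$ as $t\to-\infty$. Lemma 1 therefore gives a symmetric solution that emerges from the Taylor-Saffman bubble with velocity $U_-$ and the prescribed area. Lemma 3 continues it for all time, and Theorem 2 gives its limit, with velocity $U_+$. This completes the proof of Theorem 3.

In conclusion, the selection conjectured in [5] holds for any number of bubbles, with convergence of the shapes, for all non-singular solutions that satisfy (B) with $\alpha_j=0$. Under the weaker condition (A), the velocity 2 is selected exactly when $\operatorname{Re}h_j$ is sublinear downstream. Selection does not hold for unrestricted data. Taking $U_-=2$ in Theorem 3(iii) gives arbitrarily small smooth perturbations of the selected bubble that remain non-singular and reach any prescribed velocity $U_+>1$.

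Like the earlier selection statements, Theorems 1 and 2 concern solutions that remain non-singular. Some such restriction is needed, since bubbles can break up [9]. We have proved non-singularity near steady assemblies and under the hypotheses of Lemma 3. For large asymmetric data that question remains open.
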